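# A necessary and sufficient condition for curvature-driven propagation of Turing patterns on axisymmetric surfaces

Claude

*Autonomous unpublished manuscript*

## Abstract

A Turing pattern that is static on a flat cylinder can rotate on a curved axisymmetric surface. Earlier work identified symmetries that forbid this motion, and supported the converse with truncated amplitude equations and simulations. Here we prove an exact criterion, valid at any amplitude for every two-component system with analytic kinetics and a Turing instability. A nondegenerate static pattern stays static on all nearby axisymmetric surfaces if and only if it is mirror symmetric, the stationary equation is variational, or its concentrations lie on a straight line. In every other case it rotates on an open dense set of nearby surfaces. For the Brusselator, mirror symmetry is the only obstruction, and arbitrarily weak curvature turns stable helical stripes into stable rotating waves.

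## I. Introduction

Chemical and biological patterns often form on curved substrates. For Turing patterns [1], curvature was long studied as a cause of deformation and pinning [2], with the pattern itself taken to be at rest.

Nishide and Ishihara found numerically that curvature can also make a Turing pattern propagate [3]. On axisymmetric surfaces, they showed that the angular velocity vanishes if the pattern has a symmetry reversing the azimuthal direction, or if the reaction term is a gradient. They also gave a first-order formula for the velocity. Their weakly nonlinear analysis [4] then classified the cubic amplitude equations for two pairs of modes by symmetry. It showed which couplings allow propagation, and it predicted oscillatory and chaotic states [4,5].

These results say when propagation is forbidden. They do not prove that it occurs once the symmetry is lost, because the velocity depends on quantities that were evaluated numerically in examples. The theorems of Field and Krupa on generic drift [6,7] do not close this gap. They allow arbitrary equivariant perturbations of the equation, whereas here the chemistry is fixed and only the profile of the surface varies. Indeed, asymmetric states can remain at rest in models with a hidden gradient structure [8].

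In this paper, we determine all obstructions to the onset of propagation under small changes of the profile. We use no mode truncation and do not require the system to be near the Turing threshold. If a pattern never moves, its adjoint null vector must be orthogonal, on each parallel circle, to an algebra of vector fields generated by the kinetics. We show that this is impossible outside three explicit cases.

The product in this algebra is the symmetric product of geometric control theory [10]. The idea of obtaining multiplication operators from alternating polynomials in vector fields is due to Razmyslov [11], and we compute with odd variables following Dzhumadil'daev [12]. The algebraic facts that we need are proved below.

Section II gives the model and the main theorem, and Sec. III treats the three obstructions. Section IV derives the constraints on a pattern that never moves, and Sec. V analyzes the algebra. Section VI completes the proof. Section VII applies the result to the Brusselator, and Sec. VIII discusses its scope.

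## II. Model and propagation criterion

### A. Model

We consider

$$\partial_t\mathbf u=D\Delta\mathbf u+R(\mathbf u).\tag{1}$$

Here $D$ is a positive diagonal $2\times2$ matrix, and $R$ is real analytic on a convex open set $\Omega\subset\mathbb R^2$. Put $F=D^{-1}R$. A prime on a vector field denotes its Jacobian matrix.

We assume a Turing instability of a uniform state $\mathbf u_0$. All we use is that $F(\mathbf u_0)=0$ and that $F'(\mathbf u_0)$ has two distinct positive eigenvalues. These eigenvalues are the edges of the unstable band.

As in [4], the surface is $(x,r(x)\cos\theta,r(x)\sin\theta)$, with $r$ smooth, positive and periodic. Define $y\in\mathbb R/2\pi\mathbb Z$ and $\ell>0$ by $\ell\,dy=\sqrt{1+r'^2}\,dx/r$. Then

$$\Delta=\rho^{-1}\Delta_0,\qquad \Delta_0=\ell^{-2}\partial_y^2+\partial_\theta^2,\qquad \rho(y)=r^2 .$$

Conversely, a smooth pair $(\ell,\rho)$ with $\rho>0$ and $|\partial_y\sqrt\rho|<\ell\sqrt\rho$ defines such a surface. We identify surfaces with these pairs and use the $C^\infty$ topology. Nearby surfaces may have slightly different axial periods. The $L^2$ product with measure $dy\,d\theta$ is written $\langle\cdot,\cdot\rangle$.

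### B. Static and propagating patterns

A pattern $\mathbf u=U(y,\theta-\omega t)$ solves (1) when

$$\Delta_0U+\rho F(U)+\omega\rho D^{-1}U_\theta=0.\tag{2}$$

It is *static* if $\omega=0$. A static pattern is *nondegenerate* if $U_\theta\not\equiv0$ and the resulting zero eigenvalue of the linearization of (1) is algebraically simple. It is *stable* if, in addition, the rest of the spectrum lies in the open left half-plane.

For a nondegenerate pattern, the operator $L=\Delta_0+\rho F'(U)$ has kernel spanned by $U_\theta$. There is then a unique $\psi$ with

$$L^*\psi=0,\qquad\langle\psi,\rho D^{-1}U_\theta\rangle=1.\tag{3}$$

**Lemma 1.** *Let $U^0$ be a nondegenerate static pattern on $(\ell_0,\rho_0)$. For $(\ell,\rho)$ in a ball of $\mathbb R\times L^2$ about this point, (2) has a locally unique solution $(U,\omega)\in H^2\times\mathbb R$ with $\langle U-U^0,U^0_\theta\rangle=0$. It depends analytically on $(\ell,\rho)$. Among smooth $\rho$, the data $(U,U_y)(y,\cdot)\in C^\infty(S^1)$ depend continuously on $y$ and on $\rho$ in the $L^2$ topology.*

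*Proof.* The space $H^2$ is a Banach algebra, and $H^1\subset C_yL^2_\theta$. Hence the left side of (2) is an analytic map into $L^2$. By nondegeneracy, its derivative in $(U,\omega)$, together with the phase condition, is invertible. The analytic implicit function theorem gives the branch.

At a smooth $\rho$ the solution is smooth. The same theorem applies there in the spaces of functions whose first $m$ derivatives in $\theta$ lie in $H^2$ and $L^2$, respectively. This holds for every $m$ and gives the last claim. ∎

Any solution near $(U^0,0)$ satisfies the phase condition after a rotation, so it lies on this branch up to rotation.

### C. Main result

A *symmetry of the kinetics* is an invertible affine map $S$, with linear part $A$, such that $F(Sz)=AF(z)$ on $\Omega\cap S^{-1}\Omega$. The identity is always a symmetry. Consider three conditions.

- **(A) Mirror symmetry.** $U^0(y,\theta_0-\theta)=SU^0(y,\theta)$ for some $\theta_0$ and some symmetry $S$.
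- **(B) Variational kinetics.** $MF$ is a gradient for some constant symmetric matrix $M\neq0$.
- **(C) Collinearity.** The values of $U^0$ lie on a straight line.

**Theorem.** *Let $U^0$ be a nondegenerate static pattern. Its angular velocity $\omega(\ell,\rho)$ vanishes identically near $(\ell_0,\rho_0)$ if and only if (A), (B) or (C) holds.*

*If none of them holds, then $\omega\ne0$ on an open dense set of nearby surfaces. Moreover, there is a trigonometric polynomial $\varphi(y)$ such that $\omega(\ell_0,\rho_0+\epsilon\varphi)\neq0$ for all sufficiently small $\epsilon\ne0$.*

**Corollary 1.** *Suppose that (B) fails. For a residual set of axisymmetric surfaces, every nondegenerate static pattern is mirror symmetric or collinear.*

## III. Obstructions to propagation

In each case we either show directly that $\omega=0$, or construct a static solution on every nearby surface and apply the uniqueness in Lemma 1.

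### A. Mirror-symmetric patterns

The collinear case is treated below, so assume that (A) holds and (C) fails. Then $S^2$ is the identity. The static equation can be restricted to functions with the symmetry in (A). On the corresponding linear space, $L$ is Fredholm of index zero, being a compact perturbation of $\Delta_0-1$. It is injective there, because $U^0_\theta$ has the opposite parity. The implicit function theorem gives the required static solutions.

### B. Variational kinetics

Let $MF=\nabla V$. Since $MF'$ is symmetric, $L^*(MU_\theta^0)=MLU^0_\theta=0$. If $MU^0_\theta\not\equiv0$, it is therefore a nonzero multiple of $\psi$.

Pair (2) with $MU_\theta$. The first two terms integrate to zero, leaving

$$\omega\,\langle MU_\theta,\rho D^{-1}U_\theta\rangle=0 .$$

By (3), the second factor is nonzero near $U^0$. Hence $\omega=0$.

### C. Patterns governed by a scalar equation

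Two cases remain. In each we use suitable affine coordinates $(w_1,w_2)$ on $\Omega$.

Suppose first that (B) holds with $MU^0_\theta\equiv0$. Then $M$ has rank one, and we may take $M=\operatorname{diag}(\pm1,0)$. It follows that $F_1$ depends only on $w_1$, and $w_1^0$ depends only on $y$. A nonzero null function $\chi(y)$ of $\Delta_0+\rho_0\,\partial_1F_1(w_1^0)$ would give a null vector $(\chi,0)$ of $L^*$ orthogonal to $\rho_0D^{-1}U^0_\theta$. This contradicts (3). Thus $w_1^0$ continues to a solution $w_1(y)$ on nearby surfaces.

Suppose next that (C) holds, with the line given by $w_1=0$. The static equation shows that $F_1$ vanishes on the range of $U^0$, and hence along the line by analyticity. We keep $w_1=0$.

In both cases it remains to solve

$$\Delta_0w_2+\rho F_2(w_1(y),w_2)+s\,\partial_\theta w_2=0,$$

where $s$ is an auxiliary unknown. The linearization at $w_2^0$ is self-adjoint, and each null function $v$ gives a null vector $(0,v)$ of $L$. Its kernel is therefore spanned by $\partial_\theta w_2^0$. The implicit function theorem gives $(w_2,s)$, and pairing the equation with $\partial_\theta w_2$ gives $s=0$.

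## IV. Constraints on a pattern that never propagates

We now fix $\ell=\ell_0$ and rescale $y$ so that $\Delta_0=\partial_y^2+\partial_\theta^2$. Let $\mathcal N$ be the set of smooth functions in a small $L^2$ ball about $\rho_0$, with the $L^2$ topology. In this section we assume that

$$\omega(\rho)=0\quad\text{for all }\rho\in\mathcal N.\tag{4}$$

All patterns in this family are nondegenerate, and $\psi$ has the same continuity as $U$ in Lemma 1.

For vector fields $G,H$ on $\Omega$, define the symmetric product

$$G\circ H=T_GH=G'H+H'G .$$

Let $\mathcal A$ be the smallest linear space that contains $F$ and is closed under this product. Its elements are analytic and vanish at $\mathbf u_0$. We write $\partial_Gf=G\cdot\nabla f$.

### A. Evolution along the axis

Let $\zeta=(U,P,\psi,Q)$, with $P=U_y$ and $Q=\psi_y$, denote the data on one parallel circle. Equations (2) and (3) give $\partial_y\zeta=\mathcal D-\rho(y)\mathcal K_F$, where

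$$\mathcal D=(P,-U_{\theta\theta},Q,-\psi_{\theta\theta}),\qquad \mathcal K_G=(0,G(U),0,G'(U)^T\psi).$$

We regard these vector fields as derivations on smooth functionals of $\zeta\in C^\infty(S^1;\mathbb R^8)$. Here smooth means having continuous directional derivatives of all orders. Direct differentiation gives

$$\mathcal E_G:=[\mathcal K_G,\mathcal D]=\big(G,\,-G'P,\,G'^T\psi,\,-G'^TQ-(\partial_PG')^T\psi\big),\qquad[\mathcal E_G,\mathcal K_H]=\mathcal K_{G\circ H}.\tag{5}$$

**Lemma 2.** *Let $\mathcal O$ be an open set of pairs $(\rho,y)$ with $\rho\in\mathcal N$. If a smooth functional $\Phi$ vanishes on $\zeta(\mathcal O)$, then so do $\mathcal D\Phi$, $\mathcal K_G\Phi$ and $\mathcal E_G\Phi$ for every $G\in\mathcal A$.*

*Proof.* Differentiation in $y$ gives $\mathcal D\Phi-\rho(y)\mathcal K_F\Phi=0$. Replace $\rho$ by $\rho+b_n$, where the $b_n$ are smooth, $b_n(y)=1$, and $b_n\to0$ in $L^2$. By continuity of the data, $\mathcal D\Phi-(\rho(y)+1)\mathcal K_F\Phi=0$ at the original point. Hence both $\mathcal D\Phi$ and $\mathcal K_F\Phi$ vanish.

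The derivations that preserve vanishing on $\zeta(\mathcal O)$ form a Lie algebra. The claim now follows from (5). ∎

### B. Orthogonality on parallel circles

Put $I_G=\int_0^{2\pi}\psi\cdot G(U)\,d\theta$. Differentiate (2) in the direction $\varphi(y)$ of $\rho$ and pair with $\psi$. This gives

$$d\omega[\varphi]=-\int\varphi(y)\,I_F\,dy ,$$

which is the first-order formula of [3] in our coordinates. Under (4), $I_F$ vanishes for all $\rho$ and $y$. Since $\mathcal E_HI_G=I_{H\circ G}$, Lemma 2 yields

$$\int_0^{2\pi}\psi\cdot G(U)\,d\theta=0\qquad\text{for all }G\in\mathcal A,\ \rho\in\mathcal N\text{ and }y.\tag{6}$$

## V. The algebra generated by the kinetics

In this section we assume that (B) fails and that a nondegenerate static pattern exists. Our aim is to localize the integral (6) in $\theta$.

### A. Derivatives of the generated fields

The $k$-jet of a field at a point is its Taylor polynomial of degree $k$ there.

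**Lemma 3.** *There is an analytic function $h\not\equiv0$ on $\Omega$ such that, wherever $h\neq0$, every 2-jet of a vector field is attained by an element of $\mathcal A$.*

*Proof.* Use affine coordinates $z$ centered at $\mathbf u_0$ in which $\Lambda=F'(\mathbf u_0)$ is diagonal.

*Step 1: homogeneous components.* Let $\hat{\mathcal A}$ consist of the formal series at $0$ that agree, to each finite order, with some element of $\mathcal A$. It is closed under the product. The linear parts of its elements are exactly the diagonal matrices, because these are spanned by $\Lambda$ and $\Lambda^2$.

Suppose that $e\in\mathcal A$ has the form $z+e_d+\cdots$, with $e_d$ homogeneous of degree $d\ge2$. Then

$$\tfrac12e\circ e-e=d\,e_d+\cdots.\tag{7}$$

We can therefore remove the nonlinear terms successively, so the field $E(z)=z$ belongs to $\hat{\mathcal A}$. The operator $T_E$ multiplies terms of degree $d$ by $d+1$. Hence $\hat{\mathcal A}$ contains the homogeneous parts of its elements, and in particular $z_1\partial_1$ and $z_2\partial_2$.

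The operators $T_{z_1\partial_1}$ and $T_{z_2\partial_2}$ have eigenvalues $i$ and $j$ on

$$G=\alpha z_1^{i-1}z_2^{j}\partial_1+\beta z_1^{i}z_2^{j-1}\partial_2,\tag{8}$$

where $\alpha=0$ if $i=0$, and $\beta=0$ if $j=0$. The algebra $\mathcal P$ of polynomial elements of $\hat{\mathcal A}$ is thus spanned by fields of the form (8). It contains every such component of $F$.

The field $\operatorname{diag}(m_1,m_2)F$ is a gradient exactly when $m_1j\alpha=m_2i\beta$ for all these components. Since (B) fails, the pairs $(j\alpha,i\beta)$ span $\mathbb R^2$.

*Step 2: first derivatives.* Let $\mathcal J_z=\{G'(z):G\in\mathcal P,\ G(z)=0\}$. This linear space is closed under squaring. Subtracting $\alpha z_1\partial_1+\beta z_2\partial_2$ from (8) shows that $\mathcal J_{(1,1)}$ is spanned by the matrices

$$N_G=\begin{pmatrix}(i-2)\alpha&j\alpha\\ i\beta&(j-2)\beta\end{pmatrix},\qquad\det N_G=-2\alpha\beta(i+j-2).$$

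Suppose that every element of $\mathcal J_{(1,1)}$ is singular. Then every $N_G$ has a zero row; the linear fields give $N_G=0$. By Step 1, some $N_G$ has $j\alpha\ne0$ and some other has $i\beta\neq0$. All sums are singular, so all rows are parallel. They annihilate a common vector $(\kappa_1,\kappa_2)$, and the two rows just mentioned force $\kappa_1\kappa_2\ne0$.

With $K=\operatorname{diag}(\kappa_1,\kappa_2)$, this says that $G'(z)Kz=KG(z)$ for each component of $F$, and hence for $F$ itself. For a nondegenerate pattern $U$, it follows that $L(KU)=0$, so $KU=cU_\theta$ for a constant $c$. Multiplying the $k$th component by $U_k$ and integrating gives $U\equiv0$, a contradiction.

Thus $\mathcal J_{(1,1)}$ contains an invertible matrix. For $\Sigma=\operatorname{diag}(s,t)$ with $s,t>0$, the map $G\mapsto\Sigma G(\Sigma z)$ multiplies (8) by $s^it^j$. It preserves $\mathcal P$, so

$$\mathcal J_{(1,1)}=\Sigma\,\mathcal J_{(s,t)}\,\Sigma .$$

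Each $\mathcal J_{(s,t)}$ therefore contains an invertible matrix, and so contains the identity by the Cayley–Hamilton theorem. Consequently $\mathcal J_{(1,1)}$ contains every $\Sigma^2$, and hence all diagonal matrices. Its off-diagonal entries span $\mathbb R^2$, so it contains all matrices.

It follows that six elements of $\mathcal P$ have independent 1-jets at $(1,1)$. Their jet determinant is a nonzero polynomial. Replace them by elements of $\mathcal A$ that agree with them to sufficiently high order at $0$. The resulting determinant is the function $h\not\equiv0$. Note that $h(\mathbf u_0)=0$.

*Step 3: second derivatives.* Fix $z$ with $h(z)\neq0$, and let $w$ be the displacement from $z$. Let $\mathcal Q$ be the space of quadratic terms of elements of $\mathcal A$ whose 1-jet at $z$ vanishes.

Choose $e\in\mathcal A$ with 1-jet $w$. It is not identically $w$, because it also vanishes at $\mathbf u_0\neq z$. By (7), some nonzero element of $\mathcal A$ vanishes to order at least two at $z$. Taking its product with a field of value $v$ at $z$ differentiates its leading term along $v$. Repeating this shows that $\mathcal Q\ne0$.

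The space $\mathcal Q$ is invariant under $N+\partial_{Nw}$ for every matrix $N$. The commutator of two such operators is $C-\partial_{Cw}$, where $C=[N_1,N_2]$. Hence $\mathcal Q$ is invariant under $C$ and $\partial_{Cw}$ separately, for all traceless $C$. Traceless matrices generate the full matrix algebra, and the operators $\partial_{Cw}$ act irreducibly on quadratic forms. Thus $\mathcal Q$ contains all quadratic fields. ∎

### B. Multiplication by functions

**Lemma 4.** *For planar vector fields $G_1,\dots,G_8$, the operator*

$$\mathsf S=\sum_{\pi\in S_8}\operatorname{sgn}(\pi)\,T_{G_{\pi(1)}}\cdots T_{G_{\pi(8)}}$$

*is multiplication by a scalar function $f$. This function is a polynomial in the 2-jets of the $G_k$, and it vanishes at their common zeros. It equals $-4$ for the fields*

$$\partial_1,\ \ \partial_2,\ \ z_1\partial_1,\ \ z_2\partial_1,\ \ z_1\partial_2,\ \ z_2\partial_2,\ \ \tfrac12z_2^2\partial_1,\ \ \tfrac12z_1^2\partial_2.\tag{9}$$

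*Proof.* Each term of $\mathsf SH$ contains eight derivatives in total. A term survives alternation only if the eight fields enter through distinct jet coordinates. There are two jet coordinates of order zero and four of order one. At least $2\cdot0+4\cdot1+2\cdot2=8$ derivatives therefore fall on the $G_k$, and none falls on $H$. So $\mathsf S$ is multiplication by a matrix with the stated dependence and vanishing property.

Write $\wedge$ for the determinant of two vectors. Then

$$T_GH_1\wedge H_2+H_1\wedge T_GH_2=\operatorname{div}\big((H_1\wedge H_2)\,G\big).$$

Thus $T_G$ is skew-adjoint for the pairing $\int H_1\wedge H_2\,dz$ on compactly supported fields. Reversing eight factors is an even permutation, so $\mathsf S$ is self-adjoint. This gives $\mathsf SH\wedge H=0$ for every $H$, and $\mathsf S$ is scalar.

It remains to evaluate $f$ on (9). The notation in this calculation is local to the proof. Take anticommuting constants $\varepsilon_k$ and put $\eta=\sum\varepsilon_kG_k$, so that $T_\eta^8=\varepsilon_1\cdots\varepsilon_8\,\mathsf S$. Write

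$$\eta=\begin{pmatrix}m\\n\end{pmatrix},\qquad\eta'=\begin{pmatrix}a&b\\c&e\end{pmatrix},\qquad p=\partial_2b,\qquad q=\partial_1c .$$

These eight quantities anticommute, and $\Pi=mnabcepq$ equals $\varepsilon_1\cdots\varepsilon_8$. All other second derivatives of $\eta$ vanish. With $w=a-e$, we have $T_\eta^2=\delta+B$, where

$$\delta=(ma+nb)\partial_1+(mc+ne)\partial_2,\qquad B=\begin{pmatrix}bc&wb+np\\cw+mq&-bc\end{pmatrix}.$$

The derivation $\delta$ annihilates $a,e,p,q$, and

$$\delta m=-nwb-mbc,\quad\delta n=mwc+nbc,\quad\delta b=(mc+ne)p,\quad\delta c=(ma+nb)q .$$

With $\Theta=ae-bc$, this gives

$$\delta B=\begin{pmatrix}mabq-necp&-n\Theta p\\m\Theta q&necp-mabq\end{pmatrix}.$$

The entries of $B$ and $\delta B$ commute. Applying $(\delta+B)^4$ to the identity matrix and taking the trace gives

$$2f\,\Pi=\delta^3\operatorname{tr}B+4\operatorname{tr}(B\,\delta^2B)+3\operatorname{tr}\big((\delta B)^2\big)+6\operatorname{tr}(B^2\delta B)+\operatorname{tr}B^4 .$$

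Since $B$ is traceless, $B^2=\tfrac12\gamma I$, where

$$\gamma=\operatorname{tr}B^2=2(wbmq+npcw+npmq).$$

The preceding identity reduces to

$$2f\,\Pi=2\delta^2\gamma-\operatorname{tr}\big((\delta B)^2\big)+\tfrac12\gamma^2 .$$

Every term of $\gamma^2$ has a repeated factor, so $\gamma^2=0$. Using $wb\,\Theta=cw\,\Theta=0$, we find

$$\delta\gamma=2\operatorname{tr}(B\,\delta B)=2\Theta\,(npmq-mqnp)=0 .$$

Finally, $(mabq-necp)^2=2\Pi$ and $(-n\Theta p)(m\Theta q)=2\Pi$. Hence $\operatorname{tr}((\delta B)^2)=8\Pi$, and $f=-4$. ∎

Let $\mathcal M$ be the algebra of analytic functions $g$ on $\Omega$ such that $g\mathcal A\subset\mathcal A$. It is closed under $\partial_G$ for $G\in\mathcal A$, because $(\partial_Gg)H=T_G(gH)-gT_GH$.

By Lemma 3, eight elements of $\mathcal A$ reproduce the 2-jets of (9) at some point. Lemma 4 gives $f\in\mathcal M$ that equals $-4$ there and $0$ at $\mathbf u_0$. Thus $f$ is nonconstant. Define

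$$h_*=h\,|\nabla f|^2\not\equiv0,\qquad\Omega_*=\{h_*\ne0\}.$$

At each $z\in\Omega_*$, two elements of $\mathcal M$ have independent gradients. Indeed, if $G(z)=0$, the gradient of $\partial_Gf$ at $z$ is $G'(z)^T\nabla f(z)$, which can be prescribed freely.

### C. Points that the functions do not distinguish

Write $z\sim\tilde z$ if $g(z)=g(\tilde z)$ for every $g\in\mathcal M$.

**Lemma 5.** *Let $z\in\Omega_*$ and $z\sim\tilde z$. There is a symmetry $S$ of the kinetics, with linear part $A$, such that $Sz=\tilde z$ and $G(S\,\cdot)=AG(\cdot)$ near $z$ for all $G\in\mathcal A$. Any equivalent pair of points sufficiently near $(z,\tilde z)$ is related by $S$.*

*Proof.* Choose $f_1,f_2\in\mathcal M$ and $G_1,G_2\in\mathcal A$ such that the matrix $(\partial_{G_k}f_l)$ is invertible at $z$. Its entries belong to $\mathcal M$, so it is also invertible at $\tilde z$. Thus $(f_1,f_2)$ is a chart at both points. Let $S$ be the local analytic map that identifies these charts. The last claim follows at once.

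The derivatives of any $g\in\mathcal M$ in the two charts are given by the same rational expressions in elements of $\mathcal M$. The two Taylor series agree, so $g(S\,\cdot)=g(\cdot)$ near $z$. Applying this to $\partial_Gf_l$ gives $G(S\,\cdot)=S'G$ for all $G\in\mathcal A$.

Differentiate this identity along $G$ and compare it with the identity for $G'G\in\mathcal A$. The result is $S''[G,G]=0$. The values of $G$ are arbitrary near $z$, so $S$ is affine. The identity for $F$ extends to the convex set $\Omega\cap S^{-1}\Omega$ by analyticity. ∎

## VI. Onset of propagation

Assume that (A), (B) and (C) all fail for $U^0$, and that (4) holds. We derive a contradiction.

After shrinking $\mathcal N$, conditions (A) and (C) fail for every pattern in the family. For (C) this is clear from uniform convergence. If (A) held along a sequence $\rho_n\to\rho_0$, three affinely independent values of $U^0$ would force the maps $S_n$ to converge along a subsequence. The limit would give (A) for $U^0$.

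We also use that $U$ and $\psi$ are analytic when $\rho$ is, since they solve analytic elliptic systems [13]. Analytic functions $\rho$ are dense in $\mathcal N$.

### A. The pattern enters $\Omega_*$

Suppose that $h_*(U)\equiv0$ for all $\rho\in\mathcal N$. Some partial derivative of $h_*$ does not have this property, since $h_*\not\equiv0$. We can therefore find a partial derivative $h_1$, possibly $h_*$ itself, such that $h_1(U)\equiv0$ for all $\rho$, while $\nabla h_1(U)\not\equiv0$ for some analytic $\rho$.

Apply $\mathcal D^2+\partial_\theta^2$ to $h_1(U)$. Lemma 2 gives

$$h_1''[P,P]+h_1''[U_\theta,U_\theta]=0 .$$

Where $\nabla h_1(U)$ and $U_\theta$ are nonzero, both $P$ and $U_\theta$ are tangent to the curve $h_1=0$. The identity says that this curve has zero curvature. So $U$ maps an open set into a line, and is collinear by analyticity. This is excluded.

Hence, for some analytic $\rho$, there is a point $(y,\theta)$ at which

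$$U\in\Omega_*,\qquad U_\theta\neq0,\qquad\psi\ne0.\tag{10}$$

### B. Equivalent points on a parallel circle

Choose $g\in\mathcal M$ such that $\phi(\theta)=g(U(y,\theta))$ is nonconstant. It has finitely many critical values. After moving $\theta$ slightly, we may assume that $\phi(\theta)$ is a regular value.

On a neighborhood $\mathcal O$ of $(\rho,y,\theta)$, the solutions $\sigma$ of

$$g(U(y,\sigma))=g(U(y,\theta))$$

form finitely many branches $\sigma_1=\theta,\sigma_2,\dots,\sigma_N$. Each is a smooth functional of $\theta$ and $U(y,\cdot)$. We take $\mathcal O$ small enough that (10) holds throughout.

For each $k$, the condition $U(y,\sigma_k)\sim U(y,\theta)$ defines a closed subset of $\mathcal O$. Its boundary is nowhere dense. Passing to a smaller nonempty open set, we may assume that each condition holds either everywhere or nowhere. Let $J$ be the set of indices for which it holds; then $1\in J$.

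By Lemma 5, after one more restriction of $\mathcal O$, there are fixed symmetries $S_k$, with linear parts $A_k$, such that

$$\Phi_k:=U(y,\sigma_k)-S_kU(y,\theta)=0\qquad(k\in J).\tag{11}$$

### C. Equivalent points are related by rotations

Fix $k\in J$ and drop the index. Put

$$s=\partial_\theta\sigma,\qquad\tau=\mathcal D\sigma,\qquad W=U_\theta(y,\sigma).$$

Along the family, $\tau=\partial_y\sigma$. Differentiating (11) in $\theta$ gives $sW=AU_\theta(y,\theta)$, so $W\ne0$.

By Lemma 2, the functionals $\mathcal D\Phi=P(\sigma)+\tau W-AP(\theta)$ and $(\mathcal D^2+\partial_\theta^2)\Phi$ vanish. Taking the wedge product of $W$ with the second gives

$$2\tau\,W\wedge P_\theta(\sigma)+(\tau^2+s^2-1)\,W\wedge U_{\theta\theta}(\sigma)=0.\tag{12}$$

Let $G\in\mathcal A$. Lemma 5 gives $G(U(\sigma))=AG(U(\theta))$. Therefore $\mathcal K_G\mathcal D\Phi=0$ implies $\mathcal K_G\tau=0$, and $\mathcal E_G\Phi=0$ implies $\mathcal E_G\sigma=\mathcal E_Gs=0$. Also $\mathcal K_G\sigma=\mathcal K_Gs=0$, since $\sigma$ and $s$ depend only on $U$. By Lemmas 3 and 5, the 2-jet of $G$ at $U(\sigma)$ is arbitrary.

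Applying $\mathcal K_G$ to (12) gives $\tau\,W\wedge G'W=0$. Hence $\tau=0$, and (12) becomes

$$(s^2-1)\,W\wedge U_{\theta\theta}(\sigma)=0 .$$

Apply $\mathcal E_G$ to this identity. The terms containing $G'$ sum to $\operatorname{tr}G'$ times its left side, and so vanish. What remains is

$$(s^2-1)\,W\wedge G''[W,W]=0 .$$

Hence $s^2=1$.

Now fix $(\rho,y,\theta)\in\mathcal O$ with $\rho$ analytic. Locally, $\sigma_k=\pm\theta+c_k$ with $c_k$ constant. By analyticity, (11) then holds on the whole surface. The minus sign would give (A), which is excluded. Thus

$$U(y,\theta+c_k)=S_kU(y,\theta)\qquad(k\in J).\tag{13}$$

The nonconstant analytic function $\phi$ has period $c_k$, so $c_k\in2\pi\mathbb Q$. Since $U$ is not collinear, $S_k$ has finite order.

The operator $\Gamma V=A_k^{-1}V(y,\theta+c_k)$ therefore has finite order. It commutes with $L$ and fixes $U_\theta$. On the $\Gamma$-fixed functions, $L$ has index zero and a nontrivial kernel, so it is not onto. Averaging over $\Gamma$ shows that some fixed function $V$ lies outside the full range of $L$. Thus $\langle\psi,V\rangle\ne0$.

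The function $(\Gamma^{-1})^*\psi$ is a multiple of $\psi$ and has the same product with $V$. It follows that

$$A_k^T\psi(y,\theta+c_k)=\psi(y,\theta).\tag{14}$$

### D. Localization and completion of the proof

In (6), we may multiply $G$ by any polynomial in elements of $\mathcal M$. By the Weierstrass theorem, we may also multiply it by any continuous function of finitely many such elements.

For each $k\notin J$, choose $g_k\in\mathcal M$ that distinguishes $U(y,\sigma_k)$ from $U(y,\theta)$. Choose a continuous $\chi_k$ that equals $0$ at the first value of $g_k$ and $1$ at the second. Insert the weight $\chi(g)\prod_{k\notin J}\chi_k(g_k)$ into (6), and let $\chi$ tend to a Dirac mass at $\phi(\theta)$. We obtain

$$\sum_{k\in J}\frac{\psi(y,\sigma_k)\cdot G(U(y,\sigma_k))}{|\phi'(\sigma_k)|}=0 .$$

By (13), (14) and Lemma 5, all terms are equal. Hence $\psi(y,\theta)\cdot G(U(y,\theta))=0$ for every $G\in\mathcal A$. These values of $G$ span $\mathbb R^2$, so $\psi(y,\theta)=0$. This contradicts (10), and (4) is false.

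Thus $\omega(\ell_0,\cdot)$ is a nonzero analytic function. Its lowest nonzero Taylor term at $\rho_0$ is a continuous homogeneous polynomial on $L^2$. By density, it is nonzero at some trigonometric polynomial $\varphi$, which gives the last claim of the theorem.

If $\omega$ vanished on an open set of smooth surfaces in the ball of Lemma 1, analyticity along lines would make it vanish at every smooth point of that ball. Its zero set is therefore closed and nowhere dense. Together with Sec. III, this proves the theorem. ∎

To prove Corollary 1, consider all pairs consisting of a surface and a nondegenerate static pattern that violates (A) and (C). Each pair has a neighborhood in which static patterns occur only over a nowhere dense set of surfaces. The pairs form a separable metric space, so countably many such neighborhoods cover it. The exceptional surfaces form a meager set. ∎

## VII. Propagation in the Brusselator model

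### A. Mirror symmetry is the only obstruction

Let

$$R(u,v)=\big(a-(b+1)u+u^2v,\ \ bu-u^2v\big),\qquad D=\operatorname{diag}(D_u,D_v),$$

with $a,b>0$ in the Turing regime. Put $\mathbf e=(1/D_u,-1/D_v)$ and $\mathbf n=(D_u,D_v)$. The cubic part of $F$ is $u^2v\,\mathbf e$. We have $\mathbf n\cdot\mathbf e=0$ and $\mathbf n\cdot F=a-u$.

*Condition (B) fails.* The cubic part of $MF$ is a gradient only if $M\mathbf e=0$. Then $M$ is a multiple of $\mathbf n\mathbf n^T$, and $(a-u)\mathbf n$ is not a gradient.

*Condition (C) fails.* It would require a line to which $F$ is tangent. If both coordinates vary along the line, the cubic term forces its direction to be $\mathbf e$. Then $a-u$ vanishes along it, which is impossible. A line of constant $u$ would require $u=a=0$, and a line of constant $v$ would require $b=0$.

*The only symmetry is the identity.* A symmetry fixes the unique zero $\mathbf u_0$ of $F$, so $A$ commutes with $\Lambda=F'(\mathbf u_0)$. The cubic term gives $A\mathbf e=\mu\mathbf e$ for some $\mu\ne0$. Since $\mathbf n\cdot\Lambda\mathbf e=-1/D_u\ne0$, the vectors $\mathbf e$ and $\Lambda\mathbf e$ are independent. Hence $A=\mu I$. The quadratic part of $F$ at $\mathbf u_0$ is nonzero, so $\mu=1$.

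**Corollary 2.** *In the Turing regime of the Brusselator, a nondegenerate static pattern can be set in rotation by arbitrarily small axisymmetric deformations if and only if there is no $\theta_0$ with $U(y,\theta_0-\theta)\equiv U(y,\theta)$.*

This covers every parameter set and amplitude in that regime. The helical and parallel patterns of [3,4] are held at rest by symmetries that reflect or translate the axis. Such symmetries do not count in (A), since a general deformation destroys them.

### B. Stable propagation under arbitrarily weak curvature

**Corollary 3.** *Let $(a,D_u,D_v)=(2,\tfrac12,2)$ and $b=4+\nu$, with $\nu>0$ sufficiently small. The unit cylinder of axial period $2\pi$ carries a stable static helical stripe pattern. On an open dense set of nearby axisymmetric surfaces, this pattern continues to a stable wave with $\omega\neq0$.*

*Proof.* The stripes come from a standard center-manifold calculation [14,15]. At $\nu=0$, the matrix $R'(\mathbf u_0)-\lambda D$ has negative trace for $\lambda\geq0$ and determinant $(\lambda-2)^2$. The only critical modes are therefore $e^{i(\pm y\pm\theta)}$. For $\nu>0$, the determinant has two distinct positive roots, as Sec. II requires.

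The right and left null vectors at $\lambda=2$ are $(1,-\tfrac12)$ and $(2,1)$. For deviations $(\tilde u,\tilde v)$ from $\mathbf u_0$, the nonlinearity at $\nu=0$ is

$$(2\tilde u^2+4\tilde u\tilde v+\tilde u^2\tilde v)\,(1,-1).$$

Its quadratic part vanishes on the critical space, so the center manifold has no quadratic correction in the amplitudes. The amplitudes $C_1,C_2$ of $e^{i(y+\theta)}$ and $e^{i(y-\theta)}$ satisfy

$$\dot C_1=\big(\tfrac23\nu-|C_1|^2-2|C_2|^2+\cdots\big)C_1,$$

together with the equation obtained by exchanging indices. By translation and inversion symmetry, the bracket is a real function of $\nu$, $|C_1|^2$ and $|C_2|^2$.

There is thus a static solution with $C_2=0$ and $|C_1|^2=\tfrac23\nu+O(\nu^2)$. Its center eigenvalues are a simple zero, $-\tfrac43\nu+O(\nu^2)$, and $-\tfrac23\nu+O(\nu^2)$ twice. It is nondegenerate and stable. It is not mirror symmetric, because a mirror exchanges $|C_1|$ and $|C_2|$.

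The theorem now gives $\omega\neq0$ on an open dense set of nearby surfaces. Spectral stability in the rotating frame persists under small smooth deformations, and it implies asymptotic stability up to rotation [14, Sec. 5.1]. ∎

## VIII. Discussion

The weakly nonlinear analysis of [4] showed that loss of symmetry permits a Turing pattern to propagate. The theorem proved here says exactly when it forces propagation on generic nearby surfaces, for the full reaction-diffusion equation with fixed kinetics. For the Brusselator, it also proves that stable curvature-driven waves exist and need no minimum curvature.

Symmetry alone does not decide the question. For the FitzHugh–Nagumo kinetics $R=(u-u^3-v,\ \epsilon(u-\gamma v))$, condition (B) holds with $M=\operatorname{diag}(D_u,-D_v/\epsilon)$, although $R$ is not a gradient. Nondegenerate static patterns of this model stay at rest under all small axisymmetric deformations, however asymmetric they are. Gradient, skew-gradient [9] and related structures [8] were already known as special cases. The new point is the converse: apart from (A) and (C), the structure (B) is the only one that can prevent motion.

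The result has limits. It gives no lower bound on the speed, and it does not treat degenerate patterns, from which spontaneous drift can bifurcate. It makes no statement about the oscillatory and chaotic states of [4,5]. Lemmas 3 and 4 use the two-dimensionality of concentration space, so the corresponding criterion for three or more species remains open.
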